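\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bn{{\mathbb N}}
\newcommand\bc{{\mathbb C}}
\newcommand\br{{\mathbb R}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Jc{{\mathcal J}}
\newcommand\pc{{\mathcal P}}
\newcommand\sg{{\sigma}}
\newcommand\Sg{{\Sigma}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Newton maps and integral closure]{Newton maps and integral closure of ideals in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassou-Nogu\`es and Veys proved that two ideals of $\bc[[x,y]]$ have the same integral closure exactly when they have the same Newton process. We give a short proof, by showing that both conditions obey the same recursion under Newton maps. It treats all ideals at once, and the valuative criterion is the only theorem on integral closure that it uses. The same lemmas also yield the description of the Rees valuations, the Hilbert-Samuel multiplicity and the Zariski decomposition by dicritical vertices.
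\end{abstract}

\maketitle

\section{Introduction}

Let $\Ic$ and $\Jc$ be non-zero ideals of $R=\bc[[x,y]]$. How can one decide, from their generators, whether the integral closures $\overline{\Ic}$ and $\overline{\Jc}$ are equal?

For monomial ideals it is enough to compare the Newton diagrams. For arbitrary ideals, Cassou-Nogu\`es and Veys \cite{CV1} apply the substitutions of Newton's method, called Newton maps, until the ideal becomes principal of a very simple form. They record the computation in a finite list, the Newton process, and their main theorem is that \emph{the Newton process is a complete invariant of the integral closure} \cite[Theorem 5.13]{CV1}.

Their proof that the process determines the closure has several stages. A product rule for processes reduces the question to ideals of finite codimension. The Newton tree of such an ideal is compared with that of a generic curve, which gives a formula for intersection multiplicities. Through mixed multiplicities, this formula computes the degree function of Rees \cite{Re}. Two theorems of Rees and Sharp \cite{RS} then show that the degree function determines the Rees valuations with their coefficients, and that these determine the closure.

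In this article we prove the theorem without any of these stages. Write $\Ic_\sg$ for the transform of $\Ic$ by a Newton map $\sg$, and $\pc(\Ic)$ for its Newton process. We use all Newton maps, including those which the algorithm skips, and we show that
\begin{align*}
\overline{\Ic}=\overline{\Jc}\quad&\Longleftrightarrow\quad
\overline{\Ic_\sg}=\overline{\Jc_\sg}\ \text{ for all }\sg,\\
\pc(\Ic)=\pc(\Jc)\quad&\Longleftrightarrow\quad
\pc(\Ic_\sg)=\pc(\Jc_\sg)\ \text{ for all }\sg,
\end{align*}
the second line for ideals at which the algorithm has not yet stopped. The first line holds because a discrete valuation either is monomial or factors through a Newton map. The second is a count of roots of face polynomials. The theorem follows by induction.

Several ingredients come from earlier work. The definitions, the computation behind Lemma \ref{transform} and the easy implication in the first line are in \cite{CV1}. The closest precedent for our main step is \cite[Section 3]{CV2}, where, following \cite{ACLM}, complex arcs are lifted through Newton maps in order to compute motivic zeta functions. Lemma \ref{lift} is this lifting for an arbitrary complete discrete valuation ring. Brzostowski and Rodak \cite{BR} combine the valuative criterion with the Hamburger-Noether process to test integral dependence on parametrizations. Favre and Jonsson \cite[Section 8.1]{FJ} encode integrally closed ideals by means of the Laplace operator of the valuative tree, and formula (\ref{balance}) below plays the role of that operator.

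\bigskip
Section 2 sets up the Newton algorithm and proves that it stops. Section 3 proves the two equivalences and the theorem. Section 4, which is not needed for the theorem, derives the results of \cite{CV1} on the Rees valuations, the multiplicity and the factorization of an ideal of finite codimension. No result of \cite{CV1} or \cite{CV2} is assumed.

\section{The Newton algorithm}

All ideals of $R$ are non-zero, and the unit ideal is allowed. The value of a valuation on an ideal is its least value on the elements, or equivalently on a set of generators.

\subsection{Newton polygon}
The \emph{Newton diagram} $\Delta(\Ic)$ is the convex hull of $\bigcup_{f\in\Ic}\Supp f+\br_+^2$. Its compact edges are called \emph{faces} and form the \emph{Newton polygon}. We denote by $(k(\Ic),h(\Ic))$ its leftmost corner and by $l(\Ic)$ the ordinate of its lowest corner. Thus $x^{k(\Ic)}y^{l(\Ic)}$ is the largest monomial dividing $\Ic$. It generates $\Ic$ when there is no face; in particular $h(\Ic)=0$ means that $\Ic=(x^{k(\Ic)})$. We use the same notation for a series as for the ideal it generates. The pair $(k,h)$ is a valuation with values in $\bn^2$, ordered lexicographically.

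A \emph{weight} is a pair $w=(p,q)$ of coprime positive integers. It defines the monomial valuation
$$N_w(f)=\min\{p\alpha+q\beta\mid(\alpha,\beta)\in\Supp f\}.$$
The line $p\alpha+q\beta=N_w(\Ic)$ meets $\Delta(\Ic)$ in a face or in a corner. Write the lattice points of this intersection as $(a-jq,b+jp)$ with $0\leq j\leq\delta_w(\Ic)$. Adding the heights of the faces gives
\begin{equation}\label{height}
h(\Ic)=l(\Ic)+\sum_{w=(p,q)}p\,\delta_w(\Ic).
\end{equation}
Each $f\in\Ic$ has an expansion
\begin{equation}\label{initial}
f=x^ay^bP_f(y^p/x^q)+\big(\text{terms with }p\alpha+q\beta>N_w(\Ic)\big),
\end{equation}
where $P_f\in\bc[T]$ has degree at most $\delta_w(\Ic)$. Every corner lies in the support of an element of $\Ic$, so some $P_f$ has degree $\delta_w(\Ic)$ and some $P_f$ has a non-zero constant term. The \emph{face polynomial} $F_w$ is the monic greatest common divisor of the $P_f$, and $F_w(0)\neq0$. We put
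$$d_w(\Ic)=\delta_w(\Ic)-\deg F_w .$$
This number vanishes if and only if all the $P_f$ are proportional, which is the case when $\Ic$ is principal. A face with $d_w(\Ic)>0$ is \emph{dicritical}. In the notation of \cite{CV1}, $F_w(T)$ is $F_{\Ic,S}(1,T)$ and $d_w(\Ic)$ is $d_S$.

\subsection{Newton maps}

\begin{definition}
Let $w=(p,q)$ be a weight and $\mu\in\bc^*$. Let $p',q'$ be the integers with $pp'-qq'=1$ and $0\leq q'<p$. The \emph{Newton map} $\sg=\sg_{(w,\mu)}\colon R\to R$ is the substitution
$$x\mapsto\mu^{q'}x^p,\qquad y\mapsto x^q(y+\mu^{p'}).$$
We write $f_\sg=\sg(f)$, $\Ic_\sg=\sg(\Ic)R$ and $p_\sg=p$. For a finite sequence $\Sg=(\sg_1,\dots,\sg_n)$, we obtain $f_\Sg$ and $\Ic_\Sg$ by applying $\sg_1$, then $\sg_2$, and so on.
\end{definition}

\begin{lemma}\label{transform}
For $\sg=\sg_{(w,\mu)}$ we have $k(\Ic_\sg)=N_w(\Ic)$, and $h(\Ic_\sg)$ is the order of vanishing of $F_w$ at $\mu$.
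\end{lemma}

\begin{proof}
Put $N=N_w(\Ic)$. For $f\in\Ic$, formula (\ref{initial}) gives
$$f_\sg\equiv x^N\mu^{q'a}(y+\mu^{p'})^b\,P_f\big(\mu^{-qq'}(y+\mu^{p'})^p\big)\pmod{x^{N+1}}.$$
The argument of $P_f$ is $\mu+cy+\cdots$ with $c\neq0$. So the order in $y$ of the coefficient of $x^N$ is the order of $P_f$ at $\mu$. Now take the minimum over $f$.
\end{proof}

Counting the roots of $F_w$, and then using (\ref{height}), we obtain
\begin{align}
\delta_w(\Ic)&=d_w(\Ic)+\sum_{\mu\in\bc^*}h(\Ic_{\sg_{(w,\mu)}}),\label{balance}\\
h(\Ic)&=l(\Ic)+\sum_{w=(p,q)}p\,d_w(\Ic)+\sum_\sg p_\sg\,h(\Ic_\sg).\label{total}
\end{align}
In particular $h(\Ic_\sg)>0$ for only finitely many $\sg$.

\subsection{Depth of an ideal}

\begin{definition}
An ideal is \emph{terminal}, or of \emph{depth} $0$, if it is generated by $x^k(y+\varphi(x))^h$ with $k,h\in\bn$ and $\varphi\in x\bc[[x]]$. A non-terminal ideal $\Ic$ has depth at most $n+1$ if all the $\Ic_\sg$ have depth at most $n$.
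\end{definition}

The Newton algorithm applies Newton maps until the ideal is terminal. The proof that it stops begins like the classical proof of the Newton-Puiseux theorem.

\begin{theorem}\label{stop}
Every ideal has finite depth.
\end{theorem}

\begin{proof}
Otherwise choose $\Ic$ of infinite depth with $h=h(\Ic)$ minimal, and put $k=k(\Ic)$. Then $h>0$. Only finitely many $\Ic_\sg$ are non-terminal, so one of them has infinite depth, and it satisfies $h(\Ic_\sg)\geq h$. By (\ref{total}), $h(\Ic_\sg)=h$ and $\sg$ has weight $(1,q)$ for some $q$. By (\ref{height}) and (\ref{balance}), the face of this weight is the only face of $\Delta(\Ic)$. It therefore contains $(k,h)$, so that $k(\Ic_\sg)=k+qh$.

Repeating the argument gives maps $\sg_i=\sg_{(1,q_i,\mu_i)}$ for all $i\geq1$. With $\Sg_n=(\sg_1,\dots,\sg_n)$ and $s_n=q_1+\dots+q_n$, we have
$$k(\Ic_{\Sg_n})=k+s_nh,\qquad x_{\Sg_n}=x,\qquad y_{\Sg_n}=x^{s_n}y+\sum_{i\leq n}\mu_ix^{s_i}.$$
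Put $z=y-\sum_{i\geq1}\mu_ix^{s_i}$. Then $z_{\Sg_n}=x^{s_n}z_n$ with $z_n\equiv y\pmod x$, and both $(x,z)$ and $(x,z_n)$ are systems of coordinates. An element $\sum c_{\alpha\beta}x^\alpha z^\beta$ of $\Ic$ is transformed into $\sum c_{\alpha\beta}x^{\alpha+s_n\beta}z_n^\beta$. Hence $c_{\alpha\beta}\neq0$ implies $\alpha+s_n\beta\geq k+s_nh$ for all $n$, and so $\beta\geq h$. Thus $\Ic=x^kz^h\Ic'$ for an ideal $\Ic'$ whose leftmost corner is $(0,0)$. Then $\Ic'=R$ and $\Ic$ is terminal, a contradiction.
\end{proof}

\noindent{\bf Example 1.}
The polygon of $\Ic=(y^2-x^3,x^2y)$ has one face, on the line $2\alpha+3\beta=6$, with face polynomial $T-1$ and $d_{(2,3)}=0$. For $\sg=\sg_{(2,3,1)}$ we find $\Ic_\sg=x^6(x,y)$. This ideal has one face, on the line $\alpha+\beta=7$, with face polynomial $1$ and $d_{(1,1)}=1$. So $\Ic$ has depth $2$.

\section{Newton process and integral closure}

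\subsection{Recursion for the Newton process}

To each weight $w$ we attach a new symbol $\sg_{(w,*)}$, which stands for a Newton map with generic $\mu$.

\begin{definition}\label{process}
The \emph{Newton process} $\pc(\Ic)$ consists of the integer $k(\Ic)$ and a finite set of \emph{entries}, defined by induction on the depth. The terminal ideal $(x^k(y+\varphi)^h)$ has the single entry $(\emptyset;(y+\varphi)^h)$ if $h>0$, and no entry if $h=0$. The entries of a non-terminal ideal $\Ic$ are
\begin{enumerate}
\item $(\emptyset;y^{l(\Ic)})$, if $l(\Ic)>0$;
\item $(\sg_{(w,*)};d_w(\Ic))$, for each weight $w$ with $d_w(\Ic)>0$;
\item $(\sg,\Sg;Z)$, for each Newton map $\sg$ and each entry $(\Sg;Z)$ of $\Ic_\sg$.
\end{enumerate}
\end{definition}

\begin{remark}
Unwinding the recursion gives the list of \cite[Section 4.1]{CV1}, with one entry for each dicritical face and one for each branch met in the algorithm. There the factor $x^{k(\Ic)}$ is recorded beside the list.
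\end{remark}

\begin{lemma}\label{size}
The entries of $\Ic$ determine $h(\Ic)$. If $h(\Ic)>0$, there is at least one entry.
\end{lemma}

\begin{proof}
Define the size of an entry $(\Sg;n)$ or $(\Sg;(y+\varphi)^n)$ as $n$ times the product of the numbers $p$ of the terms of $\Sg$. Then $h(\Ic)$ is the sum of the sizes. This is clear for terminal ideals, and follows in general from (\ref{total}) by induction on the depth.
\end{proof}

\begin{prop}\label{rec-process}
\begin{enumerate}
\item If $\Ic$ is terminal and $\pc(\Ic)=\pc(\Jc)$, then $\Ic=\Jc$.
\item If $\Ic$ and $\Jc$ are both non-terminal, then $\pc(\Ic)=\pc(\Jc)$ if and only if $\pc(\Ic_\sg)=\pc(\Jc_\sg)$ for all Newton maps $\sg$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A non-terminal ideal has a face. By (\ref{balance}) and Lemma \ref{size}, it then has an entry $(\Sg;Z)$ with $\Sg\neq\emptyset$. So $\Jc$ is terminal, and the process of a terminal ideal displays a generator.

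(2) Either condition implies that $\Ic_\sg$ and $\Jc_\sg$ have the same entries for all $\sg$, so we assume this. Then $h(\Ic_\sg)=h(\Jc_\sg)$ by Lemma \ref{size}. The first condition now says that $\Ic$ and $\Jc$ have the same numbers $k$, $l$ and $d_w$. By (\ref{balance}) this means that they have the same numbers $k$, $l$ and $\delta_w$, that is, $\Delta(\Ic)=\Delta(\Jc)$. The second condition now says that $k(\Ic_\sg)=k(\Jc_\sg)$ for all $\sg$. By Lemma \ref{transform} this means that $N_w(\Ic)=N_w(\Jc)$ for all $w$, that is, again $\Delta(\Ic)=\Delta(\Jc)$.
\end{proof}

\subsection{Recursion for the integral closure}

A ring homomorphism carries equations of integral dependence to such equations. So ideals with the same integral closure extend to ideals with the same integral closure. In particular they extend to the same ideal under any homomorphism to a discrete valuation ring. For the converse we use the \emph{valuative criterion} \cite[Theorem 6.8.3]{SH}: we have $f\in\overline{\Ic}$ if and only if $\nu(f)\geq\nu(\Ic)$ for every discrete rank one valuation $\nu$ of the fraction field whose ring dominates $R$.

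\begin{lemma}\label{lift}
Let $V$ be a complete discrete valuation ring, with valuation $\ord$, and let $\gamma\colon R\to V$ be a local homomorphism with $\gamma(xy)\neq0$. Then one of the following holds.
\begin{enumerate}
\item We have $\ord\circ\,\gamma=mN_w$ for a weight $w$ and an integer $m>0$.
\item We have $\gamma=\gamma_1\circ\sg$ for a Newton map $\sg$ and a local homomorphism $\gamma_1\colon R\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We view $V$ as a $\bc$-algebra through $\gamma$. Write the orders of $\xi=\gamma(x)$ and $\eta=\gamma(y)$ as $mp$ and $mq$, where $w=(p,q)$ is a weight. Then $u=\eta^p/\xi^q$ is a unit.

If the residue of $u$ is not in $\bc$, then $P(u)$ is a unit for every non-zero $P\in\bc[T]$. Formula (\ref{initial}) for the ideal $(f)$ gives $\ord\gamma(f)=mN_w(f)$.

If the residue of $u$ is $\mu\in\bc^*$, the binomial series gives $u=\mu\varepsilon^p$ with $\varepsilon\in V$ of residue $1$. The element $\tau=\xi^{p'}/\eta^{q'}$ has order $m$, and
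$$\xi=\tau^pu^{q'}=\mu^{q'}(\tau\varepsilon^{q'})^p,\qquad
\eta=\tau^qu^{p'}=(\tau\varepsilon^{q'})^q\,\mu^{p'}\varepsilon .$$
So we can take $\gamma_1(f)=f\big(\tau\varepsilon^{q'},\,\mu^{p'}(\varepsilon-1)\big)$.
\end{proof}

\begin{prop}\label{rec-closure}
\begin{enumerate}
\item If $\Ic$ is principal and $\overline{\Ic}=\overline{\Jc}$, then $\Ic=\Jc$.
\item For any $\Ic$ and $\Jc$, we have $\overline{\Ic}=\overline{\Jc}$ if and only if $\overline{\Ic_\sg}=\overline{\Jc_\sg}$ for all Newton maps $\sg$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Ic=(g)$. As $R$ is normal, $\overline{\Ic}=(g)$, so $\Jc=g\Jc'$ for some ideal $\Jc'$. The $(x,y)$-adic valuation takes the same value on $\Ic$ and $\Jc$, hence $\Jc'=R$.

(2) The direct implication holds because $\sg$ is a ring homomorphism. For the converse, take $\nu$ as in the valuative criterion, and apply Lemma \ref{lift} to the inclusion of $R$ in the completed valuation ring. In the first case choose any $\sg$ of weight $w$. Since $k$ is the $x$-adic valuation, Lemma \ref{transform} gives
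$$\nu(\Ic)=m\,k(\Ic_\sg)=m\,k(\Jc_\sg)=\nu(\Jc).$$
In the second case
$$\nu(\Ic)=\ord\gamma_1(\Ic_\sg)=\ord\gamma_1(\Jc_\sg)=\nu(\Jc).$$
Hence $\overline{\Ic}=\overline{\Jc}$.
\end{proof}

\subsection{Newton process versus integral closure}

\begin{theorem}[Cassou-Nogu\`es and Veys]\label{main}
For non-zero ideals $\Ic$ and $\Jc$ of $\bc[[x,y]]$, the equalities $\pc(\Ic)=\pc(\Jc)$ and $\overline{\Ic}=\overline{\Jc}$ are equivalent.
\end{theorem}

\begin{proof}
We use induction on the depth of $\Ic$. If $\Ic$ or $\Jc$ is terminal, each equality means that $\Ic=\Jc$, by the first parts of Propositions \ref{rec-process} and \ref{rec-closure}. Otherwise their second parts and the induction hypothesis give
\begin{align*}
\pc(\Ic)=\pc(\Jc)&\iff\pc(\Ic_\sg)=\pc(\Jc_\sg)\text{ for all }\sg\\
&\iff\overline{\Ic_\sg}=\overline{\Jc_\sg}\text{ for all }\sg
\iff\overline{\Ic}=\overline{\Jc}.\qedhere
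\end{align*}
\end{proof}

\noindent{\bf Example 1 {\rm (continued)}.}
The only entry of $\Ic$ is $(\sg_{(2,3,1)},\sg_{(1,1,*)};1)$. Adding the generator $x^4$ changes neither the first face, nor its face polynomial, nor the transform $x^6(x,y)$. Hence $x^4\in\overline{\Ic}$.

\section{Invariants of an ideal from its dicritical vertices}

By a \emph{vertex} we mean a pair $v=(\Sg,w)$, formed by a finite, possibly empty, sequence of Newton maps and a weight. We put
$$N_v(f)=N_w(f_\Sg),\qquad d_v(\Ic)=d_w(\Ic_\Sg),$$
and call $v$ \emph{dicritical} for $\Ic$ if $d_v(\Ic)>0$. Newton maps are injective by Lemma \ref{transform}, so $N_v$ is a valuation.

Suppose that $\Ic$ contains a power of $x$. Then so does every $\Ic_\Sg$. Hence $l(\Ic_\Sg)=0$, and a terminal $\Ic_\Sg$ is generated by a power of $x$. It follows from (\ref{total}) and Theorem \ref{stop} that $h(\Ic_\Sg)>0$ for only finitely many $\Sg$. The entries of $\Ic$ are exactly the $(\Sg,\sg_{(w,*)};d_v(\Ic))$ with $v=(\Sg,w)$ dicritical. The vertices of the Newton tree of \cite{CV1} are those with $\delta_w(\Ic_\Sg)>0$, and they carry the decoration $(N_v(\Ic),d_v(\Ic))$.

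\subsection{Rees valuations}

Let $\Ic\neq R$ have finite codimension. Its Rees valuations, taken up to a positive factor, are the orders along the exceptional curves of its normalized blow-up \cite[Chapter 10]{SH}. Thus a discrete valuation $\nu$ dominating $R$ is a Rees valuation if and only if its center on the blow-up is not a closed point. Choosing $g\in\Ic$ with $\nu(g)=\nu(\Ic)$ and looking in the chart $R[\Ic/g]$, this becomes the familiar condition (compare \cite{CMM})
\begin{equation}\label{residue}
\text{the residue of $f/g$ is not in $\bc$, for some $f\in\Ic$.}
\end{equation}

\begin{prop}\label{rees}
The valuation $N_v$ is a Rees valuation of $\Ic$ if and only if $v$ is dicritical, and every Rees valuation of $\Ic$ is of this form.
\end{prop}

\begin{proof}
Let $\nu=N_v$ with $v=(\Sg,w)$, and use (\ref{initial}) for $\Ic_\Sg$. The residue of $f/g$ equals $c\in\bc$ if and only if $N_v(f-cg)>N_v(\Ic)$, that is, $P_{f_\Sg}=cP_{g_\Sg}$. Since the $f_\Sg$ generate $\Ic_\Sg$, the $P_{f_\Sg}$ span the space of all polynomials attached to $\Ic_\Sg$ and $w$. So (\ref{residue}) says that $d_v(\Ic)>0$.

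Now let $\nu$ be a Rees valuation, and $\gamma$ the inclusion of $R$ in its completed ring. Suppose that $\gamma(f)=\gamma'(f_\Sg)$ for all $f$, with $\gamma'$ local; we start with $\Sg=\emptyset$. The ideal $\gamma'(\Ic_\Sg)$ of the local ring $\gamma'(R)$ is not principal. Otherwise $\gamma(g)$ would generate it, and every $f/g$ would lie in $\gamma'(R)$, whose residue field is $\bc$. Hence $\Ic_\Sg$ is not terminal. Also $\gamma'(xy)\neq0$, because all ideals of $R/(x)$ and $R/(y)$ are principal.

Apply Lemma \ref{lift} to $\gamma'$. In its second case we lengthen $\Sg$ and repeat. The depth of $\Ic_\Sg$ drops each time, so we reach the first case, where $\nu=mN_{(\Sg,w)}$.
\end{proof}

\subsection{Hilbert-Samuel multiplicity}

Write $(g,f)_0=\dim_\bc R/(g,f)$, which may be infinite. This number is additive in each argument. If $g$ is irreducible, the normalization of $R/(g)$ gives a local map $\gamma\colon R\to\bc[[t]]$, and $(g,f)_0=\ord\gamma(f)$. The next lemma is classical; see \cite[Sections 4 and 5]{CP} for a treatment by Newton maps.

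\begin{lemma}\label{branch}
Let $g$ be irreducible and not divisible by $x$ or $y$. Exactly one Newton map $\sg$ satisfies $h(g_\sg)>0$. For this map, $g_1=x^{-k(g_\sg)}g_\sg$ is irreducible, and $(g,f)_0=(g_1,f_\sg)_0$ for all $f$.
\end{lemma}

\begin{proof}
The map $\gamma$ is not injective, so $\gamma=\gamma_1\circ\sg$ by Lemma \ref{lift}. As $\gamma(R)\subset\gamma_1(R)\subset\bc[[t]]$, the ring $\gamma_1(R)$ also has normalization $\bc[[t]]$. So the kernel of $\gamma_1$ is generated by an irreducible factor $g'$ of $g_\sg$, and $(g,f)_0=(g',f_\sg)_0$. Taking $f=x$ gives $h(g)=p_\sg h(g')$. By (\ref{total}), this forces $h(g_\sg)=h(g')$, and $h=0$ for all other transforms of $g$. Hence $g_1/g'$ is a unit.
\end{proof}

Put $\langle g,f\rangle=(x^{-k(g)}g,f)_0$, which vanishes when $h(g)=0$. By additivity, Lemma \ref{branch} gives
\begin{equation}\label{intersection}
\langle g,f\rangle=\sum_\sg\langle g_\sg,f_\sg\rangle\qquad\text{if $y$ does not divide $g$.}
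\end{equation}

\begin{prop}\label{degree}
Let $\Ic=(f_1,\dots,f_r)$ contain a power of $x$, and let $f\in R$ be non-zero. For $g=\sum\lambda_if_i$, with $\lambda$ in a dense Zariski open subset of $\bc^r$ depending on $f$, we have
$$\langle g,f\rangle=\sum_vN_v(f)\,d_v(\Ic).$$
\end{prop}

\begin{proof}
We use induction on the depth. If $\Ic=(x^k)$, both sides vanish for generic $\lambda$. Otherwise let $E$ be the finite set of Newton maps with $h(\Ic_\sg)>0$ or $h(f_\sg)>0$. For generic $\lambda$ we have $\Delta(g)=\Delta(\Ic)$, so (\ref{intersection}) applies. We may also assume, for each $\sg\in E$, that $h(g_\sg)=h(\Ic_\sg)$ and that the formula holds for $\Ic_\sg$, $f_\sg$ and $g_\sg$. The terms of (\ref{intersection}) with $\sg\in E$ then give the contribution of all vertices $(\Sg,w)$ with $\Sg\neq\emptyset$.

If $\sg\notin E$ has weight $w$, then $f_\sg$ is $x^{N_w(f)}$ times a unit, so $\langle g_\sg,f_\sg\rangle=N_w(f)h(g_\sg)$. Comparing (\ref{balance}) for $(g)$ and for $\Ic$, we see that for fixed $w$ these numbers $h(g_\sg)$ add up to $d_w(\Ic)$. This gives the contribution of the vertex $(\emptyset,w)$.
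\end{proof}

For an ideal $\Jc$ containing a power of $x$, let $A(\Jc)$ be the area enclosed by its Newton polygon and the lines $\alpha=k(\Jc)$ and $\beta=0$. It is zero if there is no face.

\begin{theorem}\label{multiplicity}
The Hilbert-Samuel multiplicity of an ideal $\Ic\neq R$ of finite codimension is
$$e(\Ic)=\sum_vN_v(\Ic)\,d_v(\Ic)=2\sum_\Sg A(\Ic_\Sg),$$
where $\Sg$ runs over all finite sequences of Newton maps, including the empty one.
\end{theorem}

\begin{proof}
A generic pair $f,g$ of linear combinations of generators of $\Ic$ generates a reduction of $\Ic$, and then $e(\Ic)=(g,f)_0$ \cite[Sections 8.6 and 11.2]{SH}. Choose first $f$ generic, so that $N_v(f)=N_v(\Ic)$ at the dicritical vertices. Then choose $g$ generic, so that $k(g)=0$ and Proposition \ref{degree} applies. This proves the first equality.

The second is a telescoping sum, as in \cite{CV1}. For $\Jc=\Ic_\Sg$, the triangle with apex $(k(\Jc),0)$ over the face of weight $w=(p,q)$ has area $\frac12(N_w(\Jc)-pk(\Jc))\delta_w(\Jc)$. So (\ref{height}), (\ref{balance}) and Lemma \ref{transform} give
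$$2A(\Jc)+k(\Jc)h(\Jc)=\sum_wN_w(\Jc)d_w(\Jc)+\sum_\sg k(\Jc_\sg)h(\Jc_\sg).$$
When we sum over $\Sg$, all the products $kh$ cancel except $k(\Ic)h(\Ic)$, which is zero.
\end{proof}

\noindent{\bf Example 1 {\rm (continued)}.}
The only dicritical vertex has decoration $(7,1)$, and the two polygons enclose areas $3$ and $\frac12$. Both formulas give $e(\Ic)=7$.

\subsection{Factorization of the integral closure}

Here we also use Zariski's theorem that a product of integrally closed ideals of $R$ is integrally closed \cite[Appendix 5]{ZS}. An ideal is \emph{simple} if it is proper and is not a product of two proper ideals.

\begin{prop}
For each vertex $v=(\Sg,w)$ there is a unique integrally closed ideal $\Jc_v$ of finite codimension whose only entry is $(\Sg,\sg_{(w,*)};1)$. It is simple, and every ideal $\Ic$ of finite codimension satisfies
$$\overline{\Ic}=\prod_v\Jc_v^{\,d_v(\Ic)}.$$
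\end{prop}

\begin{proof}
Let $\Sg$ have length $n$. For $i=1,2$, let $\Sg^i$ be $\Sg$ followed by $\sg_{(w,i)}$. The map $R\to\bc[[x]]$, $f\mapsto f_{\Sg^i}(x,0)$, is finite, so its kernel is generated by an irreducible series $c_i$. A Newton map sends a monomial to a power of $x$ times a unit. Since $y$ divides $(c_i)_{\Sg^i}$, no transform of $c_i$ by the first $j\leq n$ maps is a monomial times a unit. Hence Lemma \ref{branch} applies at each step, and the map it singles out is the next term of $\Sg^i$. In the end $(c_i)_{\Sg^i}$ is $y$ times a power of $x$ and a unit.

So after $j\leq n$ steps, the transforms of $c_1$ and $c_2$ have $l=0$ and a single face, of the same weight. They have the same $h$, by (\ref{total}) and descending induction on $j$. They have the same $k$, by Lemma \ref{transform} and ascending induction. Their face polynomials agree for $j<n$, and are $T-1$ and $T-2$ for $j=n$. Therefore $v$ is the only dicritical vertex of $(c_1,c_2)$, with $d_v=1$. This ideal is not principal, so it has finite codimension. By Theorem \ref{main}, its integral closure is the required $\Jc_v$, and $\Jc_v$ is unique.

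The Newton diagram of a product of ideals is the sum of the diagrams, because each $N_w$ is a valuation. So $h$ and $\delta_w$ are additive on products, and by (\ref{balance}) so is $d_v$. The product formula now follows from Theorem \ref{main} and Zariski's theorem. Finally, a proper ideal of finite codimension has a dicritical vertex by Lemma \ref{size}, so additivity shows that $\Jc_v$ is simple.
\end{proof}

\begin{remark}
Proposition \ref{rees}, applied to $\Jc_v$, shows that $N_v$ and $N_{v'}$ are not proportional when $v\neq v'$. So the correspondence between dicritical vertices and Rees valuations is a bijection.
\end{remark}

\begin{thebibliography}{ACLM}

\bibitem[ACLM]{ACLM} E. Artal Bartolo, P. Cassou-Nogu\`es, I. Luengo and A. Melle Hern\'andez, \emph{Quasi-ordinary power series and their zeta functions}, Mem. Amer. Math. Soc. 178 (2005), no. 841.

\bibitem[BR]{BR} S. Brzostowski and T. Rodak, \emph{The {\L}ojasiewicz exponent via the valuative Hamburger-Noether process}, arXiv:1705.02230.

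\bibitem[CP]{CP} P. Cassou-Nogu\`es and A. P{\l}oski, \emph{Invariants of plane curve singularities and Newton diagrams}, arXiv:1207.1600.

\bibitem[CV1]{CV1} P. Cassou-Nogu\`es and W. Veys, \emph{Newton trees for ideals in two variables and applications}, arXiv:1201.0467.

\bibitem[CV2]{CV2} P. Cassou-Nogu\`es and W. Veys, \emph{The Newton tree: geometric interpretation and applications to the motivic zeta function and the log canonical threshold}, arXiv:1310.8260.

\bibitem[CMM]{CMM} V. Cossart, M. Matusinski and G. Moreno-Soc\'{\i}as, \emph{Existence des diviseurs dicritiques, d'apr\`es S. S. Abhyankar}, arXiv:1204.0629.

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[Re]{Re} D. Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. 57 (1961), 1--7.

\bibitem[RS]{RS} D. Rees and R. Y. Sharp, \emph{On a theorem of B. Teissier on multiplicities of ideals in local rings}, J. London Math. Soc. (2) 18 (1978), 449--463.

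\bibitem[SH]{SH} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra}, Vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
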